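# SHARP TRUNCATION CONDITIONS FOR SLICED INVERSE REGRESSION IN THE RKHS FORMULATION

Claude

*Autonomous unpublished manuscript*

Let a response depend on a second-order process $X$ through finitely many elements of its closed span $L_X^2$, and let $n$ copies of $X$ be observed at $J_n$ points. Hsing and Ren proved that sliced inverse regression on $k$ principal components is consistent when $n\to\infty$ first and $k$ grows afterwards. They assumed $J_n=o(n)$ and conjectured that this could be relaxed. We remove the restriction on $J_n$ and determine how $k$ may depend on the sample. For elliptically contoured processes, every $k\to\infty$ with $k/n\to0$ is consistent under second moments alone, and this range is sharp. For general processes we find the exact range of consistent eigenvalue thresholds under each moment condition. Neither result needs eigenvalue gaps for the covariance or smoothness of the indices.

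*Key words and phrases.* Functional data, principal components, sliced inverse regression, universal consistency.

**1. Introduction.** Let $Y$ be a response and $\{X_t,t\in T\}$ a zero-mean process with bounded covariance function $R$, where $T$ is a metric space. Write $L_X^2$ for the closed span of the $X_t$ in $L^2$. Following Hsing and Ren (2009), we suppose that $\xi_1,\ldots,\xi_p\in L_X^2$ satisfy:

(IR1) Given $\xi_1,\ldots,\xi_p$, the response $Y$ is independent of $X$.

(IR2) The regression of each element of $L_X^2$ on $\xi_1,\ldots,\xi_p$ is linear.

The span $L^2_{X,e}$ of these indices is the effective dimension-reduction space. Loève's isometry identifies $L_X^2$ with the reproducing kernel Hilbert space (RKHS) of $R$, so convergence in $L_X^2$ is convergence in the RKHS norm. An index need not have the form $\int\beta(t)X_t\,dt$.

Hsing and Ren estimate the indices by the sliced inverse regression (SIR) of Li (1991), using $n$ curves observed at $J_n$ points and retaining $k$ sample principal components. Their Theorem 11 gives convergence in $L_X^2$ when $n$ tends to infinity before $k$ does. It assumes bounded fourth moments, eigenvalue gaps, a trace condition and $J_n=o(n)$, and they conjecture that the last assumption can be relaxed. An iterated limit shows that some slowly increasing sequence $k_n$ works, but does not identify one.

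The conjecture has a short proof: no condition on $J_n$ is needed (Theorem 1). Our main concern is the range of $k$ when all quantities grow together. Under a condition on the design that holds automatically for regular grids and continuous $R$, we prove the following.

(a) If $X$ is elliptically contoured, every possibly data-dependent $k$ with $k\to\infty$ and $k/n\to0$ is consistent. For Brownian motion, $k_n/n\to0$ is also necessary, whatever the link function (Theorem 6).

(b) For general $X$ with $q$ bounded moments, retain the components whose normalized eigenvalues are at least $\tau_n$. This is consistent for all such models exactly when $\tau_n\to0$ and $\liminf\tau_n/a_n>0$. Here $a_n=n^{-(1-2/q)}$ for $2<q<\infty$, and $a_n=n^{-1}\log(n\wedge J_n)$ for bounded processes (Theorems 7 and 8).

(c) With only second moments, no estimator is consistent in $L_X^2$ for all models. SIR is nevertheless consistent in $L^r$ for $1\le r<2$, and the critical threshold is $n^{-(2/r-1)}$ (Theorems 7 and 8).

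Much of the theory that followed Ferré and Yao (2003) concerns rates for smooth directions. Wang and Lian (2020) obtain minimax rates for directions in a prescribed RKHS. Chen, Tian, Huang, Lin and Liu (2023) do so for fully observed curves with polynomial eigenvalue gaps, decaying coefficients and scores of bounded kurtosis. These results do not cover arbitrary elements of $L_X^2$. For sub-Gaussian vectors with well-conditioned covariance, Lin, Zhao and Liu (2018) show that SIR is consistent exactly when the dimension is $o(n)$. Statement (a) is a functional counterpart, with the added difficulty that the $k$ coordinates are chosen from the same sample.

The closest predecessor of (b) and (c) that we know is Theorem 2 of Hörmann and Kidziński (2015). It gives convergence in probability of principal component predictions in a linear model, without eigenvalue gaps. It assumes a bounded regression operator, fourth moments and a threshold of larger order than $n^{-1/2}$. Linear models with a general regression variable in $L_X^2$ are studied by Berrendero, Cholaquidis and Cuevas (2020). Kim, Fu, Bartlett, Lee and Wu (2026) give nearly matching risk bounds for principal component regression with sub-Gaussian predictors and errors of conditional mean zero. The errors that arise in SIR are only uncorrelated with $X$, and this is the main obstacle in proving (a).

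Section 2 defines the estimator and Section 3 states the results. Section 4 constructs the counterexamples, and Section 5 contains the proofs. We do not address rates of convergence, measurement error, or the choice of $p$ and of the slices.

**2. The inverse regression operator and its estimator.** Fix a partition $I_1,\ldots,I_S$ of the range of $Y$ with $p_s=\mathrm P(Y\in I_s)>0$. Put $\phi_s=p_s^{-1/2}1(Y\in I_s)$, let $\eta_s$ be the projection of $\phi_s$ on $L_X^2$, and let $\varepsilon_s=\phi_s-\eta_s$.

By (IR1) and (IR2), $\mathrm E(\zeta\mid Y,\xi_1,\ldots,\xi_p)\in L^2_{X,e}$ for every $\zeta\in L_X^2$. So, for square-integrable functions $U$ of $(Y,\xi_1,\ldots,\xi_p)$,

$$U\perp L^2_{X,e}\quad\Longrightarrow\quad U\perp L_X^2. \tag{1}$$

In particular $\eta_s\in L^2_{X,e}$. Loève's isometry maps $\eta_s$ to $p_s^{1/2}\mathrm E(X\mid Y\in I_s)$, so $\sum_s\eta_s\otimes\eta_s$ corresponds to the operator $L^{\mathcal G}$ of Hsing and Ren. Like them, we assume throughout that it has $p$ distinct nonzero eigenvalues $\mu_1>\cdots>\mu_p$, and we take the $\xi_j$ to be its unit eigenvectors. If $\mathbf a_j$ is the corresponding unit eigenvector of the Gram matrix $\{\mathrm E\eta_s\eta_{s'}\}$, then

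$$\xi_j=\sum_s c_{js}\eta_s,\qquad c_{js}=\mu_j^{-1/2}a_{js}. \tag{2}$$

Let $t_1,\ldots,t_{J_n}$ be the observation points, and let $\omega_1,\ldots,\omega_{J_n}$ be positive weights with sum at most 1. Both may depend on $n$. Set

$$\mathbf x=(\omega_1^{1/2}X_{t_1},\ldots,\omega_{J_n}^{1/2}X_{t_{J_n}})^T,\qquad \Sigma=\mathrm E\mathbf x\mathbf x^T .$$

Note that $\operatorname{tr}\Sigma\le\sup_tR(t,t)$. The data are independent copies $(Y_i,\mathbf x_i)$, $1\le i\le n$. Let $\mathbf X$ have rows $n^{-1/2}\mathbf x_i^T$, and put $\widehat\Sigma=\mathbf X^T\mathbf X$. The decreasing eigenvalues of $\Sigma$ and $\widehat\Sigma$ are $\lambda_l$ and $\widehat\lambda_l$, extended by zeros, and $\widehat\lambda_0=\infty$.

A subscript $k$ on either matrix denotes truncation to its first $k$ eigenvalues, with ties broken arbitrarily. A value of $k$ exceeding the rank is replaced by the rank. Inverses are Moore–Penrose inverses.

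Let $\widehat p_s$ and $\widehat{\mathbf h}_s$ be the proportion and the mean of the $\mathbf x_i$ in slice $s$, and let $(\widehat\mu_j,\mathbf v_j)$ be the eigenpairs of $\widehat\Sigma_k^{-1/2}(\sum_s\widehat p_s\widehat{\mathbf h}_s\widehat{\mathbf h}_s^T)\widehat\Sigma_k^{-1/2}$. The estimator is

$$\widehat\xi_j=\mathbf x^T\widehat\Sigma_k^{-1/2}\mathbf v_j, \tag{3}$$

with $\widehat\xi_j=0$ if $\widehat\mu_j=0$. For equal weights $\omega_j=1/J_n$ this is exactly the estimator of Hsing and Ren. In (3), $\mathbf x$ is independent of the sample, and $\|\cdot\|_r$ denotes the $L^r$ norm with the sample held fixed. We call the estimator *$L^r$-consistent* if

$$\min_\pm\|\widehat\xi_j\pm\xi_j\|_r\xrightarrow{p}0,\qquad 1\le j\le p.$$

For a random variable $U$ with sample values $U_i$, write $[U]=n^{-1/2}(U_1,\ldots,U_n)^T$, and let $|\cdot|$ be the Euclidean norm. Define

$$\mathbf Q_k=\mathbf X\widehat\Sigma_k^-\mathbf X^T,\qquad \widehat\eta_s=\mathbf x^T\widehat\Sigma_k^-\mathbf X^T[\phi_s].$$

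Thus $\mathbf Q_k$ projects on the first $k$ eigenvectors of $\mathbf X\mathbf X^T$. Put $\rho_s=(p_s/\widehat p_s)^{1/2}$. By the singular value decomposition, when $\widehat\mu_j>0$,

$$\widehat\xi_j=\widehat\mu_j^{-1/2}\sum_s\widehat a_{js}\rho_s\widehat\eta_s, \tag{4}$$

where $(\widehat\mu_j,\widehat{\mathbf a}_j)$ is the $j$th eigenpair of the $S\times S$ matrix $\{\rho_s\rho_{s'}[\widehat\eta_s]^T[\widehat\eta_{s'}]\}$.

**3. Asymptotic theory.** We begin with the conjecture. Apart from fourth moments and $J_n=o(n)$, the hypotheses of Hsing and Ren give the following, for equal weights and a sequence of integers $k_\ell$.

(H1) The designs are nested. Their union is either $T$, or is dense in $T$ with $R$ continuous.

(H2) $\lim_\ell\limsup_n\operatorname{tr}\{(\Sigma^--\Sigma_{k_\ell}^-)\operatorname{cov}(\mathrm E(\mathbf x\mid Y))\}=0$.

(H3) $\liminf_n(\lambda_{k_\ell}-\lambda_{k_\ell+1})>0$ for each $\ell$.

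Here (H2) and (H3) come from their (17) and (19). We read (19) with $\lambda_k>\lambda_{k+1}$, as their definition of the truncated matrix requires.

THEOREM 1. *Assume* (H1)–(H3) *and that $\{X_t^2\}$ is uniformly integrable. Then, however fast $J_n$ grows, the estimator with $k=k_\ell$ satisfies $\min_\pm\|\widehat\xi_j\pm\xi_j\|_2\xrightarrow{p}0$ as $n\to\infty$ and then $\ell\to\infty$.*

For joint limits we replace (H1)–(H3) by one weaker condition.

(D) For each $\zeta\in L^2_{X,e}$ and $\delta>0$ there are nonrandom vectors $\boldsymbol\beta_n$ with $\sup_n|\boldsymbol\beta_n|<\infty$ and $\limsup_n\|\zeta-\boldsymbol\beta_n^T\mathbf x\|_2<\delta$.

PROPOSITION 2. *Condition* (D) *follows from* (H1)–(H3). *It also holds if $R$ is continuous and $\liminf_n\sum_j\omega_j1(t_j\in O)>0$ for every nonempty open $O\subset T$.*

Thus, for continuous $R$, (D) holds for equally spaced grids with equal weights and any $J_n\to\infty$. It also holds for every nested dense design if we take $\omega_j=2^{-j}$.

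From now on $k=\widehat k$ may be any function of the data. We require

$$\widehat\lambda_{\widehat k+1}\xrightarrow{p}0. \tag{5}$$

Since $\widehat\lambda_{k+1}\le k^{-1}\operatorname{tr}\widehat\Sigma$, this holds whenever $\widehat k\xrightarrow{p}\infty$. The next lemma reduces consistency to two estimates.

LEMMA 3. *Assume* (D), (5) *and*

$$|\mathbf Q_{\widehat k}[\varepsilon_s]|\xrightarrow{p}0,\qquad 1\le s\le S. \tag{6}$$

*Then, with probability tending to 1,*

$$\widehat\xi_j=\pm\sum_s\{c_{js}+o_p(1)\}\widehat\eta_s . \tag{7}$$

*Let $1\le r\le2$. Suppose also that, for some nonrandom $a_n\to0$ with $a_n/\widehat\lambda_{\widehat k}=O_p(1)$,*

$$\|\mathbf w^T\mathbf x\|_r^2\le O_p(1)\,(|\mathbf X\mathbf w|^2+a_n|\mathbf w|^2)\quad\text{simultaneously for all }\mathbf w. \tag{8}$$

*Then the estimator is $L^r$-consistent.*

LEMMA 4. *Condition* (6) *holds if $n\widehat\lambda_{\widehat k}\xrightarrow{p}\infty$. If $\{X_t\}$ is relatively compact in $L^2$, it is enough that $(n\widehat\lambda_{\widehat k})^{-1}=O_p(1)$.*

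For (8) we use a one-sided inequality that involves neither the dimension nor a term of order $n^{-1/2}$.

LEMMA 5. *Let $\mathbf z_1,\ldots,\mathbf z_n$ be independent copies of a random vector $\mathbf z$, not necessarily centered. Put $\Gamma=\mathrm E\mathbf z\mathbf z^T$ and $\widehat\Gamma=n^{-1}\sum_i\mathbf z_i\mathbf z_i^T$, and let $\Lambda$ be the largest eigenvalue of the positive part of $\Gamma/4-\widehat\Gamma$. For $2<q<\infty$,*

$$(\mathrm E\Lambda^{q/2})^{2/q}\le 6q\,n^{-(1-2/q)}(\mathrm E|\mathbf z|^q)^{2/q}. \tag{9}$$

The usual justification of (IR2) is elliptical symmetry. We call $X$ *elliptically contoured* if $X=\Theta G$, where $G$ is a zero-mean Gaussian process and $\Theta\ge0$ is independent of $G$, with $\mathrm E\Theta^2=1$; see Li and Hsing (2010) for background. By the *regular design* we mean $T=[0,1]$, $t_j=j/J_n$ and $\omega_j=1/J_n$, with $J_n\to\infty$ at any rate.

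THEOREM 6. (a) *Let $X$ be elliptically contoured and assume* (D). *If* (5) *holds and $\widehat k/n\xrightarrow{p}0$, the estimator is $L^2$-consistent.*

(b) *Let $X$ be Brownian motion on the regular design, and let $Y$ be any response satisfying the assumptions of Section 2. For nonrandom $k_n\le J_n$ with $k_n\to\infty$, the estimator is $L^2$-consistent if and only if $k_n/n\to0$.*

Without elliptical symmetry, the relevant quantity is the smallest retained eigenvalue. Define

$$a_n(q,r)=\begin{cases}n^{-(1-2/q)},&2<q<\infty,\ r=2,\\ n^{-1}\log(n\wedge J_n),&q=\infty,\ r=2,\\ n^{-(2/r-1)},&q=2,\ 1\le r<2,\end{cases} \tag{10}$$

where $J_n\to\infty$ is assumed in the second line.

THEOREM 7. *Let $(q,r)$ be as in* (10). *Assume* (D) *and $\sup_t\|X_t\|_q<\infty$. If $r=1$, assume also that $\{X_t\}$ is relatively compact in $L^2$. If* (5) *holds and $a_n(q,r)/\widehat\lambda_{\widehat k}=O_p(1)$, the estimator is $L^r$-consistent.*

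Let $\mathcal M_q$ be the class of models on $T=[0,1]$ that satisfy the assumptions of Section 2, with $R$ continuous and $\sup_t\|X_t\|_q<\infty$.

THEOREM 8. *Consider the regular design.*

(a) *Let $(q,r)$ be as in* (10), *let $\tau_n>0$ be nonrandom, and let $\widehat k=\#\{l\ge1:\widehat\lambda_l\ge\tau_n\}$. The estimator is $L^r$-consistent for every model in $\mathcal M_q$ if and only if*

$$\tau_n\to0\quad\text{and}\quad\liminf_{n\to\infty}\tau_n/a_n(q,r)>0.$$

(b) *No nonrandom sequence $k_n\to\infty$ gives $L^2$-consistency for every model in $\mathcal M_\infty$.*

(c) *No estimator $\sum_j\widehat b_jX_{t_j}$, with coefficients that are arbitrary measurable functions of the data, is $L^2$-consistent for every model in $\mathcal M_2$ with $p=1$.*

REMARKS. (a) Theorems 6 and 7 cover cross-validation, or any other selection rule, over the stated ranges. For an elliptically contoured process, any choice between $\log n$ and $n/\log n$ is consistent.

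(b) Under the fourth moment assumption of Hsing and Ren, the critical threshold is $n^{-1/2}$, and the endpoint is included. Beyond (D), the number $J_n$ matters only for bounded processes, and then only through its logarithm.

(c) Theorem 8 concerns classes of models. An individual model may tolerate much smaller thresholds.

**4. Counterexamples.** The examples for Theorem 8 share one form. Let $Y=\xi$ take the values $\pm1$ with equal probability, and let each value be a slice. Put $X=\xi V$, where $V$ is a random continuous function, independent of $\xi$, with $\mathrm E\sup_tV_t^2<\infty$. Then $R$ is continuous.

We define $V$ separately on events $B_1,B_2,\ldots$ that partition the sample space, with $\mathrm P(B_m)=2^{-m}$. In each example $\xi1_{B_m}\in L_X^2$ for all $m$, so $\xi\in L_X^2$. Every element of $L^2_X$ is $\xi$ times a function of $V$. Hence (IR1) and (IR2) hold with $p=1$, and

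$$\xi_1=\xi,\qquad \eta_\pm=\pm\xi/\sqrt2,\qquad \varepsilon_\pm=1/\sqrt2 .$$

Examples 1 and 2 are built in stages from a sequence $\tau_n\to0$. At stage $m$ we choose a large sample size $n_m$ and define $V$ on $B_m$ so that it vanishes outside

$$T_m=(d_m/2,d_m),\qquad\text{where } d_1=1,\quad d_{m+1}=\min(d_m/2,\,1/J_{n_m}).$$

Later stages are therefore invisible on the grid used for sample size $n_m$.

Write $n=n_m$ and $\pi=2^{-m}$. Let $H$ be the largest power of 2 not exceeding the number of grid points in $T_m$. For large $n$, $\kappa=H/J_n$ lies in $[d_m/8,1]$. Place the rows of a Hadamard matrix of order $H$ on $H$ of these points, put zeros at all other grid points, and interpolate. This gives continuous functions $e_0,\ldots,e_{H-1}$, bounded by 1 and vanishing outside $T_m$, such that

$$J_n^{-1/2}(e_l(t_j))_j=\kappa^{1/2}\mathbf e_l$$

with $\mathbf e_0,\ldots,\mathbf e_{H-1}$ orthonormal. Put $\alpha^2=\tau_n/(\kappa\pi)$, which is at most $1/4$ for large $n$.

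EXAMPLE 1. Take $A\subset B_m$ with $\mathrm P(A)=\pi/n$, and set

$$V=2\alpha e_0\ \text{ on }B_m\setminus A,\qquad V=\pi n^{1/q}e_0+e_1\ \text{ on }A.$$

Summing over $m$ shows that $\sup_t|V_t|\in L^q$. The sample usually misses $A$, and the estimator is then very large on $A$.

EXAMPLE 2. Suppose that $n\tau_n=o(\log(n\wedge J_n))$ along the sample sizes considered. Put

$$\ell=\lceil n\tau_n/\kappa\rceil,\quad b^2=\frac{n\tau_n}{\kappa\ell}\le1,\quad L=\frac{m\ell}{\pi},\quad M=\lfloor(n\wedge J_n)^{1/10}\rfloor .$$

For fixed $m$ we have $\ell\le L=o(\log M)$. For large $n$, take disjoint events $A_1,\ldots,A_M\subset B_m$, each of probability $L/n$, and set

$$V=\alpha e_0+be_j\ \text{ on }A_j,\qquad V=\alpha e_0\ \text{ on the rest of }B_m.$$

Then $|V|\le2$. Some $A_j$ occur only $\ell$ times in the sample, although $L$ occurrences are expected. The corresponding directions mix with $\mathbf e_0$ to form two eigenvectors, and the threshold falls between their eigenvalues.

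EXAMPLE 3. Let the $e_m$ be nonzero continuous functions, bounded by 1 and supported in disjoint subintervals of $(0,1/2)$. In model 0, $V=4^{-m}e_m$ on $B_m$ for every $m$. To pass from model $m-1$ to model $m$, choose $n_m>n_{m-1}$ and $A_m\subset B_m$ with $\mathrm P(A_m)=2^{-m-3}/n_m$, and redefine

$$V=2^{-m}\mathrm P(A_m)^{-1/2}e_m+e_m'\quad\text{on }A_m.$$

Here the $e_m'$ are nonzero continuous functions, bounded by 1 and supported in disjoint subintervals of $(1/2,1)$, and $e_m'$ vanishes on the grid for $n_m$. Each model belongs to $\mathcal M_2$, as does the limiting model in which all the changes are made.

**5. Proofs.** We use two standard facts. First, if $\{X_t^2\}$ is uniformly integrable, so is $|\mathbf x|^2$ as $n$ varies. Truncation gives

$$\mathrm E\|\widehat\Sigma-\Sigma\|_{\rm HS}\le\inf_{A>0}\{A^2n^{-1/2}+2\mathrm E|\mathbf x|^21(|\mathbf x|>A)\}\to0. \tag{11}$$

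Second, in the notation of Lemma 5, apply symmetrization and contraction [Ledoux and Talagrand (1991), Theorem 4.12] to $W=\sup_{|\mathbf w|\le1}(\mathrm E|\mathbf w^T\mathbf z|-n^{-1}\sum_i|\mathbf w^T\mathbf z_i|)$. This gives, for all $\mathbf w$,

$$\|\mathbf w^T\mathbf z\|_1\le(\mathbf w^T\widehat\Gamma\mathbf w)^{1/2}+W|\mathbf w|,\qquad \mathrm EW\le2(\mathrm E|\mathbf z|^2/n)^{1/2}. \tag{12}$$

PROOF OF THEOREM 1. Let $\mathbf g_s=\mathrm E\phi_s\mathbf x$ and $\eta_{s,k}=\mathbf x^T\Sigma_k^-\mathbf g_s$. The variable $\mathbf x^T\Sigma^-\mathbf g_s$ is the projection of $\eta_s$ on the observed variables, and it tends to $\eta_s$ by (H1). Its squared distance from $\eta_{s,k}$ is $\mathbf g_s^T(\Sigma^--\Sigma_k^-)\mathbf g_s$. Since $\sum_s\mathbf g_s\mathbf g_s^T\le\operatorname{cov}(\mathrm E(\mathbf x\mid Y))$, (H2) yields

$$\lim_\ell\limsup_n\|\eta_{s,k_\ell}-\eta_s\|_2=0. \tag{13}$$

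Fix $k=k_\ell$. By (H3), the first $k$ eigenvalues of $\Sigma$ can be separated from the others and from 0 by a contour of bounded length, whose distance from the spectrum and from 0 is bounded below. On this contour the resolvent is bounded in operator norm, whatever $J_n$ is. The resolvent identity, Cauchy's formula and (11) give $\|\widehat\Sigma_k^--\Sigma_k^-\|\xrightarrow{p}0$ in operator norm.

Also $\mathrm E|\mathbf X^T[\phi_s]-\mathbf g_s|^2\le\operatorname{tr}\Sigma/(np_s)$. Hence $\|\widehat\eta_s-\eta_{s,k}\|_2\xrightarrow{p}0$ and $[\widehat\eta_s]^T[\widehat\eta_{s'}]-\mathrm E\eta_{s,k}\eta_{s',k}\xrightarrow{p}0$. The result follows from (13), (2), (4) and the continuity of simple eigenpairs of $S\times S$ matrices. $\square$

PROOF OF PROPOSITION 2. The variables $\zeta$ that can be approximated as in (D) form a closed subspace. Under (H1)–(H3) it contains each $\eta_s$, by (13) and the bound $|\Sigma_k^-\mathbf g_s|^2\le1/\lambda_k$.

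Under the second hypothesis it contains each $X_t$. Indeed, let $O$ be a small ball about $t$, with total weight $\omega(O)$. The weighted average of the $X_{t_j}$ over $O$ is close to $X_t$ in $L^2$, and it equals $\boldsymbol\beta^T\mathbf x$ with $|\boldsymbol\beta|^2=1/\omega(O)$. $\square$

PROOF OF LEMMA 3. Write $k=\widehat k$. Fix $s$ and $\delta$, take $\boldsymbol\beta=\boldsymbol\beta_n$ from (D) for $\zeta=\eta_s$, and put $U=\eta_s-\boldsymbol\beta^T\mathbf x$. Then

$$\widehat\eta_s-\eta_s=(\mathbf w-\mathbf w')^T\mathbf x-U,\qquad \mathbf w=\widehat\Sigma_k^-\mathbf X^T[\varepsilon_s+U],\quad \mathbf w'=(\mathbf I-\widehat\Sigma_k^-\widehat\Sigma)\boldsymbol\beta .$$

The vector $\mathbf w$ lies in the retained eigenspace, and $\mathbf w'$ is the projection of $\boldsymbol\beta$ on its complement. Therefore

$$\widehat\lambda_k^{1/2}|\mathbf w|\le|\mathbf X\mathbf w|\le|\mathbf Q_k[\varepsilon_s]|+|[U]|,\qquad |\mathbf X\mathbf w'|^2\le\widehat\lambda_{k+1}|\boldsymbol\beta|^2,\qquad|\mathbf w'|\le|\boldsymbol\beta|.$$

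For large $n$, $\mathrm E|[U]|^2=\|U\|_2^2<\delta^2$. As $\delta$ is arbitrary, $|[\widehat\eta_s-\eta_s]|\xrightarrow{p}0$. By the law of large numbers, the matrix following (4) converges to $\{\mathrm E\eta_s\eta_{s'}\}$, which proves (7). Applying (8) to $\mathbf w$ and $\mathbf w'$ gives $\|\widehat\eta_s-\eta_s\|_r\xrightarrow{p}0$ in the same way. Now use (2) and (7). $\square$

PROOF OF LEMMA 4. Choose bounded functions $\psi_j$ of the indices with $\mathrm E\psi_j\xi_{j'}=1(j=j')$. If $\varepsilon'$ is a truncation of $\varepsilon_s$ at a high level, then $U=\varepsilon'-\sum_j\psi_j\mathrm E(\varepsilon'\xi_j)$ is bounded and arbitrarily close to $\varepsilon_s$ in $L^2$. By (1) it is orthogonal to $L_X^2$. Since $\mathbf Q_k$ is a contraction, it suffices to prove (6) for $U$.

Let $|U|\le A$, $k=\widehat k$ and $\mathbf z=\mathbf X^T[U]$. Then

$$\mathrm E\mathbf z\mathbf z^T\le A^2\Sigma/n,\qquad |\mathbf Q_k[U]|^2=\mathbf z^T\widehat\Sigma_k^-\mathbf z\le|\mathbf z|^2/\widehat\lambda_k,$$

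and the first assertion follows.

For the second, fix $\rho>0$. Comparing eigenvalues gives $\widehat\Sigma_k^-\le\rho^{-1}\mathbf I+2\rho\widehat\lambda_k^{-1}(\widehat\Sigma+\rho\mathbf I)^{-1}$. Relative compactness implies (11), so $\widehat\Sigma+\rho\mathbf I\ge(\Sigma+\rho\mathbf I)/2$ with probability tending to 1. On that event,

$$\mathbf z^T\widehat\Sigma_k^-\mathbf z\le o_p(1)+4(n\widehat\lambda_k)^{-1}\cdot n\rho\,\mathbf z^T(\Sigma+\rho\mathbf I)^{-1}\mathbf z .$$

The last factor has mean at most $A^2\sum_l(\lambda_l\wedge\rho)$. For any finite-dimensional subspace $F\subset L^2$, this sum is at most $\rho\dim F+\sup_t\operatorname{dist}(X_t,F)^2$. By compactness it tends to 0 with $\rho$, uniformly in $n$. $\square$

The next proof follows a spectral potential through rank-one updates, a strategy used with a different potential by Srivastava and Vershynin (2013).

PROOF OF LEMMA 5. Put $\nu=q/2$. If $\nu\le2$, then $\Lambda\le\|\widehat\Gamma-\Gamma\|_{\rm HS}$, and symmetrization in Hilbert space gives $\mathrm E\Lambda^\nu\le2^\nu n^{1-\nu}\mathrm E|\mathbf z|^q$.

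Let $\nu>2$, $f(u)=u_+^\nu$ and $\Phi(\mathbf W)=\operatorname{tr}f(\mathbf W)$, a convex function of the symmetric matrix $\mathbf W$. For a unit vector $\mathbf e$, put $\mathbf W_t=\mathbf W+t\mathbf e\mathbf e^T$ and $F(t)=\Phi(\mathbf W_t)$. Define $g(t)\ge0$ by

$$F'(t)=\mathbf e^Tf'(\mathbf W_t)\mathbf e=\nu g(t)^{\nu-1}.$$

Let $w_i$ be the eigenvalues of $\mathbf W_t$, and $e_i$ the coordinates of $\mathbf e$ in an eigenbasis. By the derivative formula for matrix functions [Bhatia (1997), Theorem V.3.3],

$$F''(t)=\sum_{i,j}e_i^2e_j^2\,\frac{f'(w_i)-f'(w_j)}{w_i-w_j},$$

with the quotient read as $f''(w_i)$ when $w_i=w_j$. Each quotient lies between 0 and $f''(w_i)+f''(w_j)$. By Jensen's inequality,

$$0\le F''(t)\le2\nu(\nu-1)\sum_ie_i^2(w_i)_+^{\nu-2}\le2\nu(\nu-1)g(t)^{\nu-2}.$$

So $g$ is nondecreasing and 2-Lipschitz. For $u,v\ge0$ we have $(u+v)^{\nu-1}\le2u^{\nu-1}+(3\nu v)^{\nu-1}$, as is seen by considering whether $v\le u/(2\nu)$. It follows that, for $t\ge0$,

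$$F(t)\le F(0)+2tF'(0)+(6\nu t)^\nu,\qquad F(-t)\le F(0)-\tfrac12tF'(0)+(6\nu t)^\nu .$$

By convexity and these two bounds,

$$\mathrm E\Phi(\mathbf W+\Gamma/4-\mathbf z\mathbf z^T)\le\tfrac12\mathrm E\Phi(\mathbf W+\mathbf z\mathbf z^T/2)+\tfrac12\mathrm E\Phi(\mathbf W-2\mathbf z\mathbf z^T)\le\Phi(\mathbf W)+(12\nu)^\nu\mathrm E|\mathbf z|^q,$$

because the linear terms cancel. Applying this $n$ times, starting from $\mathbf W=0$, gives $\mathrm E(n\Lambda)^\nu\le n(6q)^\nu\mathrm E|\mathbf z|^q$. $\square$

PROOF OF THEOREM 6(a). Choose nonrandom $k=k_n\ge1$ with $k=o(n)$ and $\mathrm P(\widehat k\le k)\to1$. Write

$$\mathbf x=\Theta\sum_l\lambda_l^{1/2}g_l\mathbf o_l,$$

where the sum is over $\lambda_l>0$, the $\mathbf o_l$ are eigenvectors of $\Sigma$, and the $g_l$ are independent standard normal variables. We verify the hypotheses of Lemma 3 in three steps.

*Step 1: proof of* (8). The first half of this step is a small-ball argument in the manner of Koltchinskii and Mendelson (2015). Put $d=(nk)^{1/2}$. If $\operatorname{rank}\Sigma\le d$, let $\theta=0$. Otherwise let $\theta>0$ solve $\sum_l(\lambda_l\wedge\theta)=d\theta$. In both cases $\mathbf z=(\Sigma+\theta\mathbf I)^{-1/2}\mathbf x$ has $\mathrm E|\mathbf z|^2\le d$, and (12) gives

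$$\|\mathbf w^T\mathbf x\|_1\le|\mathbf X\mathbf w|+O_p(\sqrt{d/n})\,(\|\mathbf w^T\mathbf x\|_2+\theta^{1/2}|\mathbf w|).$$

The left side equals $(2/\pi)^{1/2}\mathrm E\Theta\,\|\mathbf w^T\mathbf x\|_2$, and $d/n\to0$. So (8) holds with $r=2$ and $a_n=d\theta/n\le\operatorname{tr}\Sigma/n$.

It remains to bound $\widehat\lambda_k$ from below when $\theta>0$. Let $\widetilde\Sigma$ be the sample second moment matrix of

$$\widetilde{\mathbf x}=(\Theta\wedge1)\sum_l(\lambda_l\wedge\theta)^{1/2}g_l\mathbf o_l .$$

Its data matrix is $\mathbf X$ multiplied on each side by a contraction, so its eigenvalues are at most those of $\widehat\Sigma$. As its rank is at most $n$,

$$\operatorname{tr}\widetilde\Sigma\le k^{1/2}\|\widetilde\Sigma\|_{\rm HS}+n\widehat\lambda_k .$$

Since $\mathrm E|\widetilde{\mathbf x}|^4\le3d^2\theta^2$, we have

$$\operatorname{tr}\widetilde\Sigma=\{\mathrm E(\Theta\wedge1)^2+o_p(1)\}d\theta,\qquad \mathrm E\|\widetilde\Sigma\|_{\rm HS}^2\le d\theta^2+3d^2\theta^2/n\le4d\theta^2 .$$

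Because $k=o(d)$, it follows that $a_n/\widehat\lambda_k=O_p(1)$. The same then holds for $\widehat k$.

*Step 2: reduction of* (6). It suffices to treat $\mathbf Q_k$. By Lemma 4, the eigenvalues that are at least $n^{-1/2}$ contribute $o_p(1)$. Let $\mathbf Q$ project on the eigenvectors $\mathbf u_a$ of $\mathbf X\mathbf X^T$ with $a\le k$ and $0<\widehat\lambda_a<n^{-1/2}$. We must show that $|\mathbf Q[\varepsilon_s]|\xrightarrow{p}0$. The nonzero eigenvalues are almost surely simple, because, given the $\Theta_i$, the nonzero rows of $\mathbf X$ have a joint density on the range of $\Sigma$.

If $|U|\le A$, the $U_i$ are independent and centered given a $\sigma$-field $\mathcal F$, and $\Pi$ is an $\mathcal F$-measurable projection of rank at most $k$, then

$$\mathrm E|\Pi[U]|^2\le A^2k/n. \tag{14}$$

This disposes of $\varepsilon_s-\mathrm E(\varepsilon_s\mid X)=\phi_s-\mathrm E(\phi_s\mid X)$.

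Write $\xi_j=\Theta\gamma_j$, with $\gamma_j$ in the closed span of $G$. By (IR1), $\mathrm E(\varepsilon_s\mid X)$ is a function $F$ of $(\Theta,\gamma_1,\ldots,\gamma_p)$. Changes that are small in $L^2$ are harmless, and $\mathbf Q$ annihilates the coordinates with $\Theta_i=0$. So we may take $F$ to be Lipschitz with compact support in $(0,\infty)\times\mathbb R^p$. In particular $|F|\le A(\Theta\wedge1)$ for some $A$.

Next apply (D) to each $\xi_j$. Deleting from $\boldsymbol\beta^T\mathbf x$ the components with $\lambda_l<\lambda_*$ changes it by at most $\lambda_*^{1/2}|\boldsymbol\beta|$ in $L^2$. Hence we may replace each $\gamma_j$ by a linear combination of $g_1,\ldots,g_m$, where $\lambda_m\ge\lambda_*$, the constant $\lambda_*>0$ does not depend on $n$, and $m\le\operatorname{tr}\Sigma/\lambda_*$. Then

$$F=\mathrm E(F\mid\Theta)+\sum_{l\le m}\Delta_l,\qquad \Delta_l=\mathrm E(F\mid\Theta,g_1,\ldots,g_l)-\mathrm E(F\mid\Theta,g_1,\ldots,g_{l-1}).$$

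Replacing $G_i$ by $-G_i$ changes the sign of the off-diagonal entries in row $i$ of $\mathbf Q$. These entries therefore have mean zero given $\Theta_1,\ldots,\Theta_n$, and $\mathrm E|\mathbf Q[\mathrm E(F\mid\Theta)]|^2\le A^2k/n$. It remains to treat one $\Delta=\Delta_l$, for which $|\Delta|\le2A(\Theta\wedge1)$.

*Step 3: a sign argument.* Put $\mathbf v=[\Theta g_l]$ and $\mathbf K=\mathbf X\mathbf X^T-\lambda_l\mathbf v\mathbf v^T$. Let $\mathcal F$ be generated by the sample values of $\Theta$ and of the $g_{l'}$, $l'\ne l$. Then $\mathbf K$ is nonnegative definite and $\mathcal F$-measurable. Let $(\kappa_b,\mathbf e_b)$ be its eigenpairs in decreasing order, and let $\Pi$ project on $\mathbf e_1,\ldots,\mathbf e_k$.

For $\mathbf u_a$ in the range of $\mathbf Q$ and $b>k$, we have $\widehat\lambda_a>\widehat\lambda_b\ge\kappa_b$ and

$$(\widehat\lambda_a-\kappa_b)\,\mathbf u_a^T\mathbf e_b=\lambda_l(\mathbf u_a^T\mathbf v)(\mathbf v^T\mathbf e_b).$$

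Thus, for fixed $a$, the nonzero numbers $(\mathbf u_a^T\mathbf e_b)(\mathbf v^T\mathbf e_b)$, $b>k$, all have the same sign. If $\mathbf f=\sum_{b>k}f_b\mathbf e_b$ with $|f_b|\le B|\mathbf v^T\mathbf e_b|$, it follows that $|\mathbf u_a^T\mathbf f|\le B|\mathbf u_a^T(\mathbf I-\Pi)\mathbf v|$. Squaring and summing over $a$ gives

$$|\mathbf Q\mathbf f|\le B(|\mathbf Q\mathbf v|+|\Pi\mathbf v|). \tag{15}$$

Both terms tend to 0 in probability. First, $\lambda_l\mathbf v\mathbf v^T\le\mathbf X\mathbf X^T$ gives $|\mathbf Q\mathbf v|^2\le n^{-1/2}/\lambda_*$. Second, for every $C$,

$$\mathrm E|\Pi\mathbf v|^2=n^{-1}\mathrm E\sum_i\Theta_i^2\Pi_{ii}\le C^2k/n+\mathrm E\Theta^21(\Theta>C).$$

Let $\delta_b=[\Delta]^T\mathbf e_b$, and write $[\Delta]=\Pi[\Delta]+\mathbf f+\mathbf f'$. Here $\mathbf f$ collects the terms $\delta_b\mathbf e_b$, $b>k$, with $|\delta_b|\le B|\mathbf v^T\mathbf e_b|$, and $\mathbf f'$ collects the rest. By (14) and (15), $|\mathbf Q[\Delta]|\le o_p(1)+|\mathbf f'|$.

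Put $\sigma_b^2=n^{-1}\sum_i\Theta_i^2e_{bi}^2$, and condition on $\mathcal F$. Then $\mathbf v^T\mathbf e_b\sim N(0,\sigma_b^2)$. Also $\delta_b$ is a sum of independent centered variables, with second moment at most $4A^2\sigma_b^2$ and fourth moment at most $48A^4\sigma_b^4$. Hence the conditional probability that $|\delta_b|>B|\mathbf v^T\mathbf e_b|$ is at most

$$\mathrm P(|\mathbf v^T\mathbf e_b|<B^{-1/2}\sigma_b\mid\mathcal F)+\mathrm P(|\delta_b|>B^{1/2}\sigma_b\mid\mathcal F)\le B^{-1/2}+4A^2/B .$$

Since $\mathrm E\sum_b\sigma_b^2=1$, the Cauchy–Schwarz inequality gives

$$\mathrm E|\mathbf f'|^2\le7A^2(B^{-1/2}+4A^2/B)^{1/2}.$$

Letting $B\to\infty$ proves (6). $\square$

PROOF OF THEOREM 6(b). Sufficiency follows from part (a) and Proposition 2. For necessity, pass to a subsequence along which $k_n\ge k'=\lfloor c_0n\rfloor$, where $0<c_0\le1/4$. The bounds below hold with probability tending to 1, and $c$ denotes positive constants.

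We use the standard Gaussian singular value bounds [Davidson and Szarek (2001)] and Chevet's inequality [Ledoux and Talagrand (1991)], with Gaussian concentration. For an $n\times m$ standard Gaussian matrix $\mathbf Z$, they give smallest singular value at least $\sqrt n/3$ when $m\le n/4$. They also give $\|\mathbf Z\mathbf D\|\le2(\sqrt n\|\mathbf D\|+\|\mathbf D\|_{\rm HS})$ for nonrandom $\mathbf D$.

The eigenvalues of $\Sigma$ are $\lambda_l=[2J_n\sin\{(2l-1)\pi/(4J_n+2)\}]^{-2}$, which are of order $l^{-2}$ uniformly in $l\le J_n$. Hence $\widehat\lambda_{k'}\ge\lambda_{k'}/9\ge cn^{-2}$. Split a vector $\mathbf w$ into its components along the first $Cn$ eigenvectors of $\Sigma$ and along the others, where $C$ is an integer. For an absolute constant $C_0$,

$$|\mathbf X\mathbf w|\le2(1+\sqrt C)\|\mathbf w^T\mathbf x\|_2+C_0C^{-1/2}n^{-1}|\mathbf w|.$$

For large $C$, the last term is at most $|\mathbf X\mathbf w|/2$ on the span of the first $k'$ eigenvectors of $\widehat\Sigma$. So the map $\mathcal A\mathbf y=\mathbf x^T\widehat\Sigma_{k_n}^-\mathbf X^T\mathbf y$ from $\mathbb R^n$ to $L_X^2$ satisfies

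$$\|\mathcal A\mathbf y\|_2\ge c|\mathbf y|\quad\text{on the range of }\mathbf Q_{k'} . \tag{16}$$

Let $\mathcal Y$ be the span of the $[\phi_s]$ and $\mathcal E$ the span of the $[\xi_j]$. Unless $\widehat\xi_1=0$, (4) shows that $\widehat\xi_1=\mathcal A\mathbf y$ for some $\mathbf y\in\mathcal Y$, and $|\mathbf y|\ge|\mathbf Q_{k_n}\mathbf y|=|[\widehat\xi_1]|=1$. It is therefore enough to bound from below

$$\inf\{\operatorname{dist}(\mathcal A\mathbf y,L^2_{X,e}):\mathbf y\in\mathcal Y,\ |\mathbf y|\ge1\}.$$

Given the sample, let $\mathbf O$ be uniformly distributed on the orthogonal maps that fix $\mathcal E$ pointwise. The residual of $\mathbf x$ on the indices is Gaussian and independent of $(Y,\xi_1,\ldots,\xi_p)$. So $\mathbf O^T\mathbf X$ and $\mathbf X$ have the same law given the sampled responses and indices. We may thus replace $\mathcal A$ by $\mathcal A\mathbf O$ without changing the law of the infimum.

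Restrict $\mathcal A$ to $\mathcal E^\perp$, and project its values off $L^2_{X,e}+\mathcal A\mathcal E$. By (16), the resulting map has at least $k'-3p$ singular values not less than $c$. Hence there is a projection $\Pi$ of rank $k'-3p$ in $\mathcal E^\perp$, not depending on $\mathbf O$, such that

$$\operatorname{dist}(\mathcal A\mathbf O\mathbf y,L^2_{X,e})\ge c|\Pi\mathbf O\mathbf y^\perp|,$$

where $\mathbf y^\perp$ is the component of $\mathbf y$ in $\mathcal E^\perp$. Since $\dim\mathcal Y\le S$, we have $|\Pi\mathbf O\mathbf y^\perp|^2=\{c_0+o_p(1)\}|\mathbf y^\perp|^2$ uniformly on $\mathcal Y$.

Finally, the $\phi_s$ and $\xi_j$ are linearly independent in $L^2$, because a nonzero combination of the indices is a nondegenerate normal variable. The law of large numbers gives $|\mathbf y^\perp|\ge c|\mathbf y|$ on $\mathcal Y$, so the infimum is bounded away from 0. $\square$

PROOF OF THEOREM 7. We have $na_n(q,r)\to\infty$ unless $r=1$, so Lemma 4 gives (6) in every case. We verify (8).

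For $2<q<\infty$, Lemma 5 applies, since $\|\mathbf w^T\mathbf x\|_2^2\le4|\mathbf X\mathbf w|^2+4\Lambda|\mathbf w|^2$ and $\mathrm E|\mathbf x|^q\le\sup_t\mathrm E|X_t|^q$.

For $q=\infty$, rescale so that $|\mathbf x|\le1$. Using the exponent $2\log n$ in (9) gives $\Lambda=O_p(n^{-1}\log n)$. Also $e^{-\mathbf x\mathbf x^T}\le\mathbf I-\mathbf x\mathbf x^T/2$, so $\log\mathrm Ee^{-\mathbf x\mathbf x^T}\le-\Sigma/2$. Lemma 3.4 of Tropp (2012) states that $\mathrm E\operatorname{tr}\exp(\sum\mathbf Z_i)\le\operatorname{tr}\exp(\sum\log\mathrm Ee^{\mathbf Z_i})$ for independent symmetric matrices $\mathbf Z_i$. It yields $\mathrm E\operatorname{tr}\exp\{n(\Sigma/2-\widehat\Sigma)\}\le J_n$, so $\Lambda=O_p(n^{-1}\log J_n)$ as well.

For $q=2$ and $r=1$, use (12). For $q=2$ and $1<r<2$, put $h=(1+|\mathbf x|)^{2/r-1}$ and $\mathbf z=\mathbf x/h$. Hölder's inequality gives

$$\|\mathbf w^T\mathbf x\|_r\le\|h\|_{2r/(2-r)}\|\mathbf w^T\mathbf z\|_2,$$

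and the first factor is bounded. With $q'=r/(r-1)$ we have $\mathrm E|\mathbf z|^{q'}\le\mathrm E(1+|\mathbf x|)^2$ and $1-2/q'=2/r-1$. Apply Lemma 5 to $\mathbf z$ with exponent $q'$, and note that $\widehat\Gamma\le\widehat\Sigma$. $\square$

PROOF OF THEOREM 8. (a) Sufficiency follows from Theorem 7 and Proposition 2. If $\tau_n\ge c>0$ infinitely often, the model $X_t=(c/2)^{1/2}\xi$ gives $\widehat\xi_1=0$ infinitely often. So suppose that $\tau_n\to0$ and that $\tau_n/a_n(q,r)\to0$ along an infinite set $\mathcal N$. Use Example 1, with $M=1$, if $q<\infty$, and Example 2 if $q=\infty$.

Stage $m$ depends only on $m$, $d_m$ and $n_m\in\mathcal N$, and $d_m$ is fixed before $n_m$ is chosen. Thus any limit below that holds as $n\to\infty$ for fixed $m$ can be made to hold along $n=n_m$, by choosing each $n_m$ large enough. We do so without further comment. In particular, $\operatorname{rank}\widehat\Sigma=o(n)$ along this sequence.

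The matrix $\widehat\Sigma$ depends only on the $V_i$, and it is block diagonal with one block for each of $T_1,\ldots,T_m$. Averaging over the sampled signs gives $\mathrm E|\mathbf Q_{\widehat k}[1]|^2=\mathrm E\widehat k/n\to0$. So (6) holds, and (7) shows that on $B_m$

$$\pm\widehat\xi_1=\frac{\mathbf y^T\mathbf x}{\alpha\sqrt\kappa},\qquad \mathbf y=\{1+o_p(1)\}\mathbf y_1+o_p(1)\mathbf y_0 . \tag{17}$$

Here $\mathbf y_1$ and $\mathbf y_0$ are the $m$th blocks of $\alpha\sqrt\kappa\,\widehat\Sigma_{\widehat k}^-\mathbf X^T[\xi]$ and $\alpha\sqrt\kappa\,\widehat\Sigma_{\widehat k}^-\mathbf X^T[1]$. Averaging over the signs again, with $\pi=2^{-m}$ as in Section 4,

$$\mathrm E|\mathbf y_0|^2\le\frac{\alpha^2\kappa(M+1)}{n\tau_n}=\frac{M+1}{n\pi}\to0.$$

Let $N$ be the number of observations in $B_m$.

*Example 1.* With probability at least $1-\pi$, no observation falls in $A$. The block then has one nonzero eigenvalue, $4\tau_nN/(n\pi)$, which is retained with probability tending to 1. Hence $\mathbf y=\{1/2+o_p(1)\}\mathbf e_0$. Evaluating (17) on $A$ gives

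$$\|\widehat\xi_1\|_r\ge\{\tfrac12+o_p(1)\}\Big(\frac\pi n\Big)^{1/r}\pi n^{1/q}\Big(\frac{\kappa\pi}{\tau_n}\Big)^{1/2}. \tag{18}$$

This tends to infinity, because $n^{2/q-2/r}/\tau_n\to\infty$ along $\mathcal N$.

*Example 2.* Let $N_j$ be the number of observations in $A_j$, let $\mathcal D=\{j:N_j=\ell\}$, and let $N^*=|\mathcal D|$. Poisson approximation of $\sum_jN_j$ shows that the $N_j$ are within total variation $(ML)^2/n\to0$ of independent Poisson variables with mean $L$. Each of these equals $\ell$ with probability at least $e^{-L}=M^{-o(1)}$. Hence $N^*\xrightarrow{p}\infty$.

Let $\mathbf W$ be the $m$th block of $\widehat\Sigma/\tau_n$. In the basis $\mathbf e_0,\ldots,\mathbf e_M$, its only nonzero entries are

$$W_{00}=\frac N{n\pi},\qquad W_{jj}=\frac{N_j}\ell,\qquad W_{0j}=W_{j0}=\frac{N_j}{\sqrt{n\pi\ell}}\qquad(j\ge1).$$

Since $\xi1_{B_m}=\mathbf e_0^T\mathbf x/(\alpha\sqrt\kappa)$, we have $\mathbf y_1=\mathbf P\mathbf e_0$, where $\mathbf P$ is the spectral projection of $\mathbf W$ for $[1,\infty)$. Put

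$$\sigma=\Big(\frac{\ell N^*}{n\pi}\Big)^{1/2},\qquad\mathbf f=\frac1{\sqrt{N^*}}\sum_{j\in\mathcal D}\mathbf e_j,\qquad\mathbf h=\sum_{j\ge1,\,j\notin\mathcal D}\frac{W_{0j}}{W_{jj}-1}\mathbf e_j .$$

Direct multiplication gives

$$(\mathbf W-\mathbf I)\mathbf f=\sigma\mathbf e_0,\qquad(\mathbf W-\mathbf I)(\mathbf e_0-\mathbf h)=\sigma\mathbf f+\Big(W_{00}-1-\sum_{j\ge1,\,j\notin\mathcal D}\frac{W_{0j}^2}{W_{jj}-1}\Big)\mathbf e_0 .$$

Off $\mathcal D$ we have $|W_{jj}-1|\ge1/\ell$, and $\sum_jN_j^2=O_p(ML^2)$. So, for fixed $m$, $|\mathbf h|^2=O_p(\ell ML^2/n)=o_p(1)$. The last coefficient of $\mathbf e_0$ is $O_p(n^{-1/2}+ML^2/n)$, which is $o_p(\sigma)$ because $N^*\xrightarrow{p}\infty$. The vectors $\mathbf f_\pm=\mathbf e_0-\mathbf h\pm\mathbf f$ therefore satisfy

$$|\{\mathbf W-(1\pm\sigma)\mathbf I\}\mathbf f_\pm|=o_p(\sigma).$$

It follows that $|(\mathbf I-\mathbf P)\mathbf f_+|$ and $|\mathbf P\mathbf f_-|$ are $o_p(1)$. Since $\mathbf e_0=(\mathbf f_++\mathbf f_-)/2+\mathbf h$, we obtain $|\mathbf y-(\mathbf e_0+\mathbf f)/2|\xrightarrow{p}0$.

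On $A_j$, (17) gives $|\widehat\xi_1|=|\mathbf y^T\mathbf e_0+(b/\alpha)\mathbf y^T\mathbf e_j|$, and $(L/n)(b/\alpha)^2=m$. By the triangle inequality,

$$\|\widehat\xi_1\|_2\ge\sqrt m\Big\{\sum_{j=1}^M(\mathbf y^T\mathbf e_j)^2\Big\}^{1/2}-\Big(\frac{ML}n\Big)^{1/2}|\mathbf y^T\mathbf e_0|=\{\tfrac12+o_p(1)\}\sqrt m .$$

This tends to infinity, and (a) is proved.

(b) Use Example 1 with $q=\infty$ and $\tau_n=n^{-2}$, choosing $n_m$ so large that $k_{n_m}\ge2m$. The process is bounded. Since $\operatorname{rank}\widehat\Sigma\le2m$ at sample size $n_m$, every nonzero eigenvalue is retained. The argument for Example 1 applies on the event that $A$ is missed and the eigenvalue of block $m$ is at least $\tau_n$. It gives (18) with $r=2$, and the right side again tends to infinity.

(c) Suppose that such an estimator exists, and write $\widehat b(e)=\sum_j\widehat b_je(t_j)$. In model $m-1$ of Example 3, $|\widehat\xi_1|=4^{-m}|\widehat b(e_m)|$ on $B_m$, while $|\xi|=1$. By consistency in that model, we can choose $n_m$ so that $|\widehat b(e_m)|\ge4^m/2$ with probability at least $3/4$.

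Samples of size $n_m$ from model $m-1$ and from the limiting model coincide, except on an event of probability at most $n_m\sum_{l\ge m}\mathrm P(A_l)\le1/8$. Also $\widehat b(e_m')=0$ at this sample size. Evaluating the estimator on $A_m$, we find that in the limiting model

$$\|\widehat\xi_1\|_2\ge2^{-m}|\widehat b(e_m)|\ge2^{m-1}$$

with probability at least $5/8$, for every $m$. This contradicts consistency in that model. $\square$
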